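\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\title{Deformed Newton Gravity in Noncommutative Space\\ at Linear and Nonlinear Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We derive the relativistic potential of two moving scalar particles in linearized noncommutative gravity, exactly in $\theta^{\mu\nu}$, in any frame and for any ordering of the star product. We then determine how much of the deformation survives at nonlinear order. For any gauge invariant theory of a graviton and massive scalars with the usual free action and with vertices that are entire functions of the momenta, we prove that all tree amplitudes are Lorentz invariant after a change of one-particle basis. No rotation invariance and no expansion in $\theta$ are assumed. It follows that no star-ordered scalar-graviton vertex has a completion of this kind, and that the one- and two-graviton exchange potential agrees with general relativity up to terms of order $r^{-6}$. This exponent is sharp.
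\end{abstract}

\section*{\large 1.\quad Introduction}
Several approaches to physics at the Planck scale [1-3] lead to noncommutative (NC) coordinates,
\begin{equation}
[\widehat x^\mu,\widehat x^\nu]=i\theta^{\mu\nu},
\end{equation}
with $\theta^{\mu\nu}$ constant and antisymmetric. Fields are then multiplied with the Moyal product [4], which on plane waves reads
\begin{equation}\label{star}
e^{-ip\cdot x}\star e^{-ik\cdot x}=e^{-\frac i2p\wedge k}\,e^{-i(p+k)\cdot x},\qquad p\wedge k=\theta^{\mu\nu}p_\mu k_\nu .
\end{equation}
The free action is unchanged and the vertices acquire phases. The resulting deformation of the Newton potential was first obtained by a shift of the coordinates [5, 6]. Jahan and Parvishi [7] derived it from graviton exchange and extended it to a relativistic particle in the field of a static mass $M$. For $\theta^{0i}=0$ they found
\begin{equation}\label{JP}
U_\theta=-\frac{m^2+2\vec p^{\,2}}{E}\,\frac{GM}{|\vec x-\frac12\theta\vec p\,|},\qquad(\theta\vec p\,)^i=\theta^{ij}p^j .
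\end{equation}
A symmetric ordering gives instead a correction of order $G\theta^2/r^3$ [8-10]. It has been used to bound $\theta^{0i}$ near the Planck scale [9, 10], and it remains in use in tests of general relativity [11]. In all these results the deformation enters through the one-graviton vertex. Our aim is to give the general potential at that order and then to go beyond it.

Gravity is known to resist Lorentz violation. Fixed background tensors generically conflict with the Bianchi identities [12]. In four dimensions, perturbative local deformations of Einstein gravity that keep the number of gauge symmetries are, apart from topological terms, generally covariant [13, 14]. Assuming rotation invariance, boost invariance has been derived for the exchange action [15] and for the cubic amplitudes of massless particles [16], where it was conjectured for all multiplicities. Herderschee and Maldacena [17] derived Lorentz invariance of higher amplitudes of massless particles, assuming that the three-point graviton amplitude is the standard one. In NC space rotations are broken, the vertices have infinitely many derivatives, and the three-point amplitude is the object being deformed. We therefore give an argument that allows all three features, together with arbitrary deformations of the graviton self-couplings and of the gauge transformations.

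Section 2 gives the vertex for a general ordering and section 3 the two-body potential of the linearized theory. In section 4 we state the main result and derive the constraints of gauge invariance. Sections 5 and 6 apply them to the exchange of one and two gravitons. We use $c=\hbar=1$, $\eta_{\mu\nu}=\textrm{diag}(1,-1,-1,-1)$ and $\kappa^2=32\pi G$.

\section*{\large 2.\quad Matter-Graviton Vertex for a General Ordering}
A complex scalar couples to $g_{\mu\nu}=\eta_{\mu\nu}+\kappa h_{\mu\nu}$ through
\begin{equation}
\mathcal L_{int}=-\frac\kappa2h_{\mu\nu}\Big[\partial^\mu\bar\phi\,\partial^\nu\phi+\partial^\nu\bar\phi\,\partial^\mu\phi-\eta^{\mu\nu}(\partial\bar\phi\cdot\partial\phi-m^2\bar\phi\phi)\Big].
\end{equation}
Let the scalar go from momentum $p$ to $p'=p+k$. By (\ref{star}) the orderings $\bar\phi\star h\star\phi$ and $\bar\phi\star\phi\star h$ give the phases $e^{\pm\frac i2p\wedge p'}$. We write the cubic action as $-h_{\mu\nu}V^{\mu\nu}\bar\phi\phi$ and treat all orderings together by taking
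\begin{align}
V^{\mu\nu}(p',p)&=\frac\kappa2\Big[p^\mu p'^\nu+p'^\mu p^\nu-\eta^{\mu\nu}(p\cdot p'-m^2)\Big]F(p\wedge p'),\label{vertex}\\
F(w)&=\int d\mu(\lambda)\,e^{i\lambda w},
\end{align}
where $\mu$ is a probability measure on $[-\frac12,\frac12]$. The ordering of [7] is $\lambda=\frac12$. For a real scalar $F$ must be even, and the symmetric ordering of [8-10, 18] is $F=\cos(w/2)$. On the mass shell $k_\mu V^{\mu\nu}=0$ for every $F$, so the linearized theory does not restrict the ordering.

\section*{\large 3.\quad Two Body Scattering in Linearized NC Gravity}
Let $p_1'=p_1+q$, $p_2'=p_2-q$ and $t=q^2$. With $\bar p=\frac12(p+p')$ the on-shell vertex is $\kappa[\bar p^\mu\bar p^\nu+\frac14(t\eta^{\mu\nu}-q^\mu q^\nu)]F$, and its trace is $\kappa(m^2+\frac t2)F$. We have $\bar p_a\cdot q=0$, $\bar p_a^{\,2}=m_a^2-\frac t4$ and $\bar p_1\cdot\bar p_2=p_1\cdot p_2+\frac t4$. The de Donder propagator then gives
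\begin{align}
\mathcal M_\theta&=-\frac1t\Big[V_1^{\mu\nu}V_{2\,\mu\nu}-\tfrac12\,\textrm{tr}V_1\,\textrm{tr}V_2\Big]\nonumber\\
&=-\frac{16\pi G}{t}\Big[2(p_1\cdot p_2)^2-m_1^2m_2^2+t\,p_1\cdot p_2\Big]F_1(p_1\wedge q)F_2(-p_2\wedge q).\label{tree}
\end{align}
Since $(p_1+p_2)\cdot q=0$, the energy transfer is $q^0=\vec v\cdot\vec q$, where $\vec v=(\vec p_1+\vec p_2)/(E_1+E_2)$. Therefore
\begin{equation}
-t=\vec q^{\,2}-(\vec v\cdot\vec q\,)^2,\qquad p_a\wedge q=-\vec\ell_a\cdot\vec q,\qquad \ell_a^{\,i}=p_{a\mu}(\theta^{\mu i}-\theta^{\mu0}v^i).
\end{equation}
The Born potential is the Fourier transform of $-\mathcal M_\theta/4E_1E_2$. We keep the pole term and drop quantum corrections of relative order $|\vec q\,|/E_a$, but retain all orders in $\vec\ell_a\cdot\vec q$. Rescaling the component of $\vec q$ along $\vec v$ reduces the integral to the Coulomb one, and we obtain
\begin{equation}\label{U}
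U_\theta=-G\,\frac{2(p_1\cdot p_2)^2-m_1^2m_2^2}{E_1E_2}\int\frac{d\mu_1(\lambda_1)\,d\mu_2(\lambda_2)}{\sqrt{(1-\vec v^{\,2})\vec X^2+(\vec v\cdot\vec X)^2}},
\end{equation}
where $\vec X=\vec x-\lambda_1\vec\ell_1+\lambda_2\vec\ell_2$ and $\vec x=\vec x_1-\vec x_2$.

For $\theta^{0i}=0$, $\lambda_1=\frac12$ and a heavy source at rest, (\ref{U}) becomes (\ref{JP}). For the symmetric ordering and particles at rest it gives, with $r=|\vec x|$,
\begin{equation}\label{KLM}
U_\theta=-\frac{Gm_1m_2}{r}\Big[1+\frac{m_1^2+m_2^2}{8r^4}\,\theta^{0i}\theta^{0j}(3x^ix^j-r^2\delta^{ij})+O(\theta^4)\Big],
\end{equation}
in agreement with Eq.\ (11) of [10]. The effect of the spatial components, left open in [10], is also contained in (\ref{U}) at order $G$. For $\theta^{0i}=0$ and $\vec p_1=-\vec p_2=\vec p$, the integral for the symmetric ordering equals
\begin{equation}
\frac1{2r}+\frac1{4|\vec x-\theta\vec p\,|}+\frac1{4|\vec x+\theta\vec p\,|}.
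\end{equation}

\section*{\large 4.\quad Gauge Invariance beyond the Linear Order}
Higher orders in $G$ require further vertices. Rather than choose them, we consider all theories with the following properties.
\begin{itemize}
\item[(A)] The fields $\Phi$ are $h_{\mu\nu}$ and one or more massive scalars. Each scalar is complex with its own $U(1)$ symmetry, or real with its own $\mathbb Z_2$ symmetry. The action $S=S_2+S_3+\dots$ is real, $S_j$ has degree $j$ in the fields, and $S_2$ is the sum of the massless Fierz-Pauli and Klein-Gordon actions.
\item[(B)] $S$ is invariant under a real transformation $\delta_0+\delta_1+\dots$, linear in an arbitrary vector field $\xi_\mu$. Here $\delta_j\Phi$ has degree $j$ in the fields, $\delta_0h_{\mu\nu}=\partial_\mu\xi_\nu+\partial_\nu\xi_\mu$ and $\delta_0\phi=0$.
\item[(C)] All $S_j$ and $\delta_j$ are translation invariant, and their kernels are entire functions of the momenta.
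\item[(D)] Each scalar gravitates: its forward vertex $V^{\mu\nu}(p,p)$ is not identically zero on the mass shell.
\end{itemize}
Condition (C) admits polynomials times Moyal phases, contracted with any constant tensors. From now on $V^{\mu\nu}$ is not restricted to the form (\ref{vertex}). Our main result is the following.

\medskip\noindent\emph{In any such theory there are a constant $\kappa\ne0$ and a unitary change of the one-particle basis, diagonal in momentum, such that:}
\begin{itemize}
\item[(i)] \emph{All tree amplitudes are Lorentz invariant, and the 2 scalar-1 graviton amplitude is that of general relativity.}
\item[(ii)] \emph{The long-range potential from the exchange of one and two gravitons is that of general relativity up to $O(r^{-6})$.}
\end{itemize}
\emph{Moreover, for $\theta\neq0$ the vertex (\ref{vertex}) can occur only if $F\equiv1$.}
\medskip

\textbf{Kinematics.} We use complex momenta. The complex mass shell $\Sigma=\{p^2=m^2\}$ is isomorphic to $SL(2,\mathbb C)$, so it is connected and simply connected. For $p\in\Sigma$ we call $\phi=e^{-ip\cdot x}$ incoming and $\bar\phi=e^{ip\cdot x}$ outgoing. This covers antiparticles, since $\Sigma$ contains both signs of the energy.

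For a null vector $n\ne0$, choose null vectors $e_\pm$ orthogonal to $n$ with $e_+\cdot e_-=-1$. We label them so that $e_+^{[\mu}n^{\nu]}$ is self-dual and $e_-^{[\mu}n^{\nu]}$ is anti-self-dual. Modulo pure gauge terms, the graviton polarizations at $k=\rho n$, $\rho\neq0$, are spanned by $e_\sigma^\mu e_\sigma^\nu$, $\sigma=\pm$. Both $p$ and $p+k$ lie on $\Sigma$ precisely when
\begin{equation}\label{cyl}
p=-z\,e_-+\frac{m^2}{2z}\,e_++\tau n,\qquad\textrm{so that}\quad e_+\cdot p=z,\quad e_-\cdot p=-\frac{m^2}{2z},
\end{equation}
with $z\neq0$ and $\tau$ arbitrary. The functions $(e_\pm\cdot p)^2$ are thus nonzero and linearly independent on this set. Up to a sign the three-point amplitude is $A[\varepsilon]=V^{\mu\nu}(p+k,p)\varepsilon_{\mu\nu}$, and we put $A_\sigma=A[e_\sigma e_\sigma]$.

\textbf{Ward identity.} We use the familiar fact that Killing vectors turn a gauge symmetry into a rigid one. The corresponding link between soft gravitons and conservation laws is discussed in [17, 19, 20]. Take $\xi_\mu=\zeta_\mu+\omega_{\mu\nu}x^\nu$ with $\zeta$ and $\omega$ constant and $\omega$ antisymmetric. This is allowed by (C), since it amounts to evaluating kernels and their first derivatives at zero momentum of $\xi$. Now $\delta_0=0$, so the linear map $Q=\delta_1$ is a symmetry of $S_2$ and sends free solutions to free solutions. On a plane wave it has the form
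\begin{equation}\label{Q}
Q\,(\varepsilon\,e^{-ip\cdot x})=\big[-i\xi_\mu(x)T^\mu(p)+\Lambda_\omega(p)\big]\varepsilon\,e^{-ip\cdot x},
\end{equation}
with entire matrices $T^\mu$ and $\Lambda_\omega$. Averaging the transformation (B) over the $U(1)$ and $\mathbb Z_2$ groups preserves (B) and (C), so we may assume that $Q$ does not mix different fields.

Tree amplitudes are generated by perturbative solutions [21]. Take $N\ge3$ free plane waves $w_i$ with generic momenta, and commuting parameters $\chi_i$ with $\chi_i^2=0$. Starting from $\Phi=\sum_i\chi_iw_i$, solve $\mathcal E\equiv\delta S/\delta\Phi=0$ through degree $N-2$ in the $\chi_i$. This is possible because the Noether identity of (B) makes the graviton component of the lowest nonzero term of $\mathcal E$ conserved, so that the de Donder propagator removes it.

The remaining $\mathcal E$ starts at degree $N-1$. Let $\mathcal E_i$ be the coefficient of $\prod_{j\ne i}\chi_j$. It is independent of $w_i$, and by the same identity it annihilates pure gauge fields. The amplitude is the coefficient of $\chi_1\cdots\chi_N$ in $S[\Phi]$. Taking this coefficient in $\chi_i\partial S/\partial\chi_i$ and in $\delta S=0$, we find
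\begin{equation}\label{ward}
(2\pi)^4\delta(P)\mathcal M=\int d^4x\,\mathcal E_i\cdot w_i\quad\textrm{for each }i,\qquad\sum_i\int d^4x\,\mathcal E_i\cdot Qw_i=0,
\end{equation}
where $P$ is the total momentum. These are identities between the analytic coefficients of $\delta(P)$ and of its first derivatives. They hold also for complex momenta wherever the four $P^\mu$ are independent functions on the product of the mass shells, that is, when the momenta are not all parallel.

\textbf{Translations.} The $\xi\bar\phi\phi$ term of $\delta_0S_3+\delta_1S_2=0$ reads
\begin{equation}
2ik_\mu V^{\mu\nu}(p',p)+(p'^2-m^2)\,r^\nu(k,p)+(p^2-m^2)\,\bar r^{\,\nu}(k,p')=0,
\end{equation}
where $r^\nu$ and $\bar r^{\,\nu}$ are the kernels of $\delta_1\phi$ and $\delta_1\bar\phi$, and $r^\nu(0,p)=-iT^\nu(p)$. Thus $k_\mu V^{\mu\nu}=0$ for $p,p'\in\Sigma$. For $p\in\Sigma$ and arbitrary $k$, the term linear in $k$ gives $V^{\mu\nu}(p,p)=p^\mu T^\nu(p)$. Since $V^{\mu\nu}$ is symmetric,
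\begin{equation}
T^\mu(p)=g(p)\,p^\mu,\qquad V^{\mu\nu}(p,p)=g(p)\,p^\mu p^\nu\qquad\textrm{on }\Sigma,
\end{equation}
where $g$ is holomorphic and, by (D), not identically zero.

For a graviton of momentum $k$, (\ref{Q}) is a free solution, so its linearized Riemann tensor obeys the wave equation. This says that $\omega_{\mu\nu}k^\nu T^\mu\varepsilon$ has zero curvature, and hence is pure gauge, for every $\omega$. Therefore $T^\mu\varepsilon=k^\mu\gamma(k)\varepsilon$ modulo pure gauge terms, with a $2\times2$ matrix $\gamma(k)$.

A symmetry of $S_2$ preserves the Klein-Gordon product. If it multiplies an incoming scalar by some factor, it multiplies the outgoing scalar of the same momentum by minus that factor. For $N=3$ and $\omega=0$, (\ref{ward}) is therefore
\begin{equation}
\big[g(p)\,p^\mu-g(p+k)(p+k)^\mu\big]A[\varepsilon]+k^\mu A[\gamma\varepsilon]=0 .
\end{equation}
The vectors $p$ and $k$ are independent, and $A_\sigma\to g(p)(e_\sigma\cdot p)^2$ as $\rho\to0$. Where $g(p)\ne0$, the coefficient of $p^\mu$ gives $g(p+\rho n)=g(p)$ for small $\rho$. Null vectors span the tangent space of $\Sigma$, so $g$ is a nonzero constant. The coefficient of $k^\mu$ now gives $A[(\gamma-g)\varepsilon]=0$. For small $\rho$ the functions $A_\pm$ of $p$ are independent, so $\gamma=g$ there, and by analyticity for all $\rho$. Since $\gamma$ does not refer to any scalar, $g$ has the same real value for all of them. We call it $\kappa$. This is Weinberg's universality [19], obtained here without assuming Lorentz invariant vertices.

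\textbf{Lorentz transformations.} Now put $\zeta=0$ and subtract from $Q$ the Lie derivative $\kappa\mathcal L_\xi$, which is also a symmetry of $S_2$. On a free scalar wave the terms linear in $x$ cancel and leave a factor $i\kappa s_\omega(p)$, holomorphic on $\Sigma$. On a free graviton wave the coefficients of $x^\nu$ are pure gauge polarizations. They are removed by $\delta_0$ with a parameter linear in $x$ times $e^{-ik\cdot x}$. What remains is a free plane wave, whose polarization we call $\kappa\Gamma_\omega(k)\varepsilon$.

The Lie derivative acts as an infinitesimal Lorentz transformation $D_\omega$ of the momenta and polarizations, and $\delta(P)$ is invariant. Hence (\ref{ward}) becomes
\begin{equation}\label{lor}
D_\omega\mathcal M+i\Big(\sum_{in}s_\omega-\sum_{out}s_\omega\Big)\mathcal M+\sum_{gravitons}\mathcal M[\Gamma_\omega\varepsilon]=0 .
\end{equation}
The unknown $s_\omega$ and $\Gamma_\omega$ could still compensate a violation of Lorentz invariance. We shall show that they come only from the choice of basis.

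\textbf{The dipole term.} For $p,p+k\in\Sigma$ expand
\begin{equation}
V^{\mu\nu}=\kappa\Big[\bar p^\mu\bar p^\nu+i\big(p^\mu p^\nu B_\alpha+p^\mu Z^\nu{}_\alpha+p^\nu Z^\mu{}_\alpha+Y^{\mu\nu}{}_\alpha\big)k^\alpha+O(k^2)\Big],
\end{equation}
where $B$, $Z$ and $Y$ are holomorphic tensors tangent to $\Sigma$. They are real for real $p$ because $S$ is real. At second order in $k$, conservation requires $Z_{\mu\alpha}$ and $Y_{\mu\nu\alpha}$ to be antisymmetric in $\mu,\alpha$. As $Y$ is also symmetric in $\mu,\nu$, it vanishes. We can write $Z_{\mu\nu}\propto\epsilon_{\mu\nu\alpha\beta}p^\alpha C^\beta$, and duality gives $2Z_{\mu\nu}e_\sigma^\mu k^\nu=\sigma(e_\sigma\cdot p)\,C\cdot k$ for a suitable normalization of $C$. Thus
\begin{equation}
A_\sigma=\kappa(e_\sigma\cdot p)^2\big[1+i\rho\,B_\sigma(p)\cdot n+O(\rho^2)\big],\qquad B_\pm=B\pm C,
\end{equation}
where $B_\pm$ are holomorphic one-forms on $\Sigma$.

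Insert this in (\ref{lor}) with $N=3$. Since $D_\omega(e_\sigma\cdot p)=0$, the first two terms give $i\kappa\rho\,(e_\sigma\cdot p)^2\beta_\sigma\cdot n+O(\rho^2)$, where
\begin{equation}
\beta_\sigma=L_\omega B_\sigma-ds_\omega
\end{equation}
and $L_\omega$ is the Lie derivative on $\Sigma$. The last term is a combination of $A_\pm$ with coefficients independent of $p$. By Cramer's rule at two points of (\ref{cyl}), these coefficients have the form $-i\rho\,\widehat\Gamma_{\sigma\sigma'}(n)+O(\rho^2)$. At first order in $\rho$ we get
\begin{equation}\label{beta}
\beta_\sigma(p)\cdot n=\widehat\Gamma_{\sigma\sigma}(n)+\widehat\Gamma_{\sigma,-\sigma}(n)\Big(\frac{e_{-\sigma}\cdot p}{e_\sigma\cdot p}\Big)^2 .
\end{equation}
The right side does not depend on $\tau$, and the lines $p+\tau n$ are the null geodesics of $\Sigma$. Therefore $n^\mu n^\nu\nabla_\mu\beta_{\sigma\nu}=0$ for all null tangent vectors, which is the conformal Killing equation. On a three-dimensional hyperboloid it has ten independent solutions,
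\begin{equation}
\beta_\sigma=c_\mu\,dp^\mu+K_{\mu\nu}\,p^\mu dp^\nu,
\end{equation}
with constant $c_\mu$ and constant antisymmetric $K_{\mu\nu}$.

By (\ref{cyl}), the $K$ term contributes the powers $z^{\pm1}$ to the left side of (\ref{beta}), while the right side contains only $z^0$ and $z^{\pm4}$. So $K_{\mu\nu}e_\pm^\mu n^\nu=0$ for every $n$. The bivectors $e_\pm^{[\mu}n^{\nu]}$ span all bivectors, and hence $K=0$. Moreover $c\cdot n=\widehat\Gamma_{\sigma\sigma}(n)$ for every $n$, so $c$ is the same for all scalars. Averaging over $\sigma$ we obtain
\begin{equation}\label{LB}
L_\omega B=d\,(s_\omega+c_\omega\cdot p),
\end{equation}
with a universal vector $c_\omega$.

The two-form $dB$ is therefore Lorentz invariant. It must vanish, because the rotations that fix $p$ leave no nonzero two-form on the tangent space invariant. Since $\Sigma$ is simply connected, (\ref{LB}) gives
\begin{equation}\label{alpha}
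B=d\alpha,\qquad s_\omega=D_\omega\alpha-c_\omega\cdot p+b_\omega,
\end{equation}
where $b_\omega$ is a constant and $\alpha$ is holomorphic. As $B$ is real, we can choose $\alpha(p^*)=\alpha(p)^*$. For a real scalar an outgoing $p$ is an incoming $-p$, so $s_\omega$ is odd and $B_\mu(-p)=B_\mu(p)$. In that case we choose $\alpha$ odd, and then $b_\omega=0$.

\section*{\large 5.\quad Two Body Scattering in Nonlinear NC Gravity}
We change the phases of the scalar states by defining
\begin{equation}
\widetilde{\mathcal M}=\exp\Big(i\sum_{in}\alpha-i\sum_{out}\alpha\Big)\mathcal M .
\end{equation}
This removes $D_\omega\alpha$ from (\ref{lor}). The constants $b_\omega$ cancel by charge conservation. By momentum conservation the terms $c_\omega\cdot p$ can be absorbed in the $\Gamma_\omega$ of the external gravitons. Hence every $\widetilde{\mathcal M}$ without external gravitons is Lorentz invariant, and by analyticity it is invariant under the complex Lorentz group.

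Consider the elastic scattering of two scalars $a$ and $b$. At the graviton pole $\widetilde{\mathcal M}\simeq-\mathcal R/t$. Since the currents are conserved, the residue is a helicity sum,
\begin{equation}
\mathcal R(p_1,p_2,q)=\sum_\sigma\widetilde A^{\,a}_\sigma(p_1,q)\,\widetilde A^{\,b}_{-\sigma}(p_2,-q),
\end{equation}
and it is Lorentz invariant. For generic $p_1$ and $p_2$, the vector $q$ is a null vector in the nondegenerate plane orthogonal to both. A complex rotation of that plane fixes $p_1$ and $p_2$ and multiplies $q$ by an arbitrary nonzero number. So $\mathcal R$ does not depend on the scale of $q$ and equals its limit as $q\to0$:
\begin{equation}\label{res}
\mathcal R=\kappa^2\sum_\sigma(e_\sigma\cdot p_1)^2(e_{-\sigma}\cdot p_2)^2=16\pi G\big[2(p_1\cdot p_2)^2-m_1^2m_2^2\big].
\end{equation}
The second equality follows from (\ref{cyl}). The one-graviton potential is thus that of general relativity, at all velocities and exactly in $\theta$.

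Suppose now that a scalar has the vertex (\ref{vertex}) with $\theta\neq0$. Then $B=\bar\lambda\,\theta^{\mu\nu}p_\mu dp_\nu$, where $\bar\lambda$ is the mean of $\mu$. Every spacelike plane is tangent to $\Sigma$ at some point, so $dB=0$ forces $\bar\lambda=0$. This excludes the ordering behind (\ref{JP}). If $\bar\lambda=0$, then $\alpha$ is constant, and (\ref{tree}) and (\ref{res}) for two particles of this species give
\begin{equation}
F(p_1\wedge q)\,F(-p_2\wedge q)=1 .
\end{equation}
For a suitable null $q$ the function $p_1\wedge q$ is not constant on (\ref{cyl}). Varying $p_1$ at fixed $p_2$ shows that $F\equiv1$. This excludes the symmetric ordering and all the others.

It remains to treat external gravitons. Fix $q$ and evaluate (\ref{res}) at two values of $p_2$ for which the matrix $(e_{\sigma}\cdot p_2)^2$ is invertible. This expresses the two independent functions $(e_\pm\cdot p_1)^2$ as combinations of $\widetilde A^{\,a}_\pm$. Hence
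\begin{equation}
\widetilde A^{\,a}(p,q)[\varepsilon]=\kappa\,\big(\Omega^a(q)\varepsilon\big)_{\mu\nu}\,p^\mu p^\nu,
\end{equation}
where $\Omega^a(q)$ is an invertible map of the two physical polarizations, holomorphic for $q\ne0$. Substituting in (\ref{res}) gives
\begin{equation}\label{omega}
\Omega^a(q)\,\Omega^b(-q)^T=1,
\end{equation}
where the transpose refers to the pairing $\varepsilon_{\mu\nu}\varepsilon'^{\mu\nu}$. This holds for all $a$ and $b$, so $\Omega^a=\Omega$ is independent of the species. For real $q$ the reality of $S$ and $\alpha$ gives $\Omega(-q)=\Omega(q)^*$, and $\Omega$ is unitary.

Define $\widehat{\mathcal M}[\varepsilon]=\widetilde{\mathcal M}[\Omega^{-1}\varepsilon]$ on each graviton leg. Then (\ref{lor}) takes the form
\begin{equation}
D_\omega\widehat{\mathcal M}+\sum_{gravitons}\widehat{\mathcal M}[\Gamma'_\omega\varepsilon]=0,
\end{equation}
with a new matrix $\Gamma_\omega'(k)$ that is the same in every amplitude. The three-point amplitude is now $\kappa\,\varepsilon_{\mu\nu}p^\mu p^\nu$, which is Lorentz invariant. So $(\Gamma'_\omega\varepsilon)_{\mu\nu}p^\mu p^\nu=0$ on (\ref{cyl}), and $\Gamma'_\omega\varepsilon$ is pure gauge. We conclude that $D_\omega\widehat{\mathcal M}=0$ for any number of scalars and gravitons. This proves (i).

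\section*{\large 6.\quad Two-Graviton Exchange}
The long-range potential at order $G^2$ comes from the one-loop terms that are nonanalytic at $t=0$ and are fixed by the two-graviton cut [22]. This is the contribution meant in (ii). The cut is a product of two tree-level Compton amplitudes. By (\ref{omega}) the matrices $\Omega$ cancel on each cut line, so we may use $\widehat{\mathcal M}$.

Let the gravitons have incoming momenta $k_1$ and $k_2$. Put $y_i=2p\cdot k_i$ and $t=(k_1+k_2)^2=-y_1-y_2$. In spinor notation the amplitudes of general relativity are [22]
\begin{equation}\label{GR}
\mathcal M^{GR}_{++}\propto\frac{\kappa^2m^4[12]^4}{y_1y_2\,t},\qquad\mathcal M^{GR}_{-+}\propto\frac{\kappa^2\langle1|p|2]^4}{y_1y_2\,t}.
\end{equation}
The other two helicity choices are treated in the same way, with the two kinds of bracket exchanged. By (i), $\widehat{\mathcal M}$ has the same residues as $\mathcal M^{GR}$ at $y_1=0$ and $y_2=0$. The difference $\Delta=\widehat{\mathcal M}-\mathcal M^{GR}$ therefore has only a simple pole at $t=0$. Lorentz invariance and the helicity weights give
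\begin{equation}
t\,\Delta_{++}=[12]^4f_1(y_1,t),\qquad t\,\Delta_{-+}=\langle1|p|2]^4f_2(y_1,t).
\end{equation}

The functions $f_1$ and $f_2$ are entire. To see this, fix $p$ and the square spinors with $[12]=1$, and determine the angle spinors from the linear equations
\begin{equation}
\langle1|p|1]=y_1,\quad\langle2|p|2]=y_2,\quad\langle1|p|2]=1,\quad\langle2|p|1]=y_1y_2-m^2t .
\end{equation}
In view of the identity $\langle1|p|2]\langle2|p|1]=y_1y_2-2m^2k_1\cdot k_2$, this is a polynomial family of on-shell configurations with the prescribed invariants. Both $k_i$ are nonzero except at $y_1=t=0$. The $f_i$ are thus holomorphic away from one point of $\mathbb C^2$, and they extend to it by Hartogs' theorem.

Next take $t=0$ with $\langle12\rangle=0$ and $[12]\neq0$. Fix $k_1$ and $k_2$, and let $p$ run over (\ref{cyl}) with $n=k_1+k_2$. The vector $k_1$ is null, orthogonal to $n$ and not parallel to it, so modulo $n$ it is a multiple of $e_+$ or $e_-$. Hence $y_1\propto z^{\pm1}$, and also $\langle1|p|2]\propto y_1$. By (A) only the graviton is exchanged in this channel. The residue is then a combination of $(e_\pm\cdot p)^2$, that is, of $y_1^2$ and $y_1^{-2}$. Both $f_1(y_1,0)$ and $y_1^4f_2(y_1,0)$ must be such combinations. As the $f_i$ are entire, $f_1(y_1,0)=c_3\,y_1^2$ for a constant $c_3$, and $f_2(y_1,0)=0$. Thus
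\begin{equation}\label{delta}
\Delta_{++}=[12]^4\Big(c_3\frac{y_1^2}{t}+\tilde f_1(y_1,t)\Big),\qquad\Delta_{-+}=\langle1|p|2]^4\,\tilde f_2(y_1,t),
\end{equation}
with entire $\tilde f_i$. These are the structures known from curvature-cubed and tidal operators in commutative gravity [23-25]. Each is $O(k^4)$ when $k_1$ and $k_2$ are scaled to zero together.

The nonanalytic terms come from loop momenta of the order of the momentum transfer $q$, where the measure $d^4k_1/(k_1^2k_2^2)$ counts as $q^0$. In (\ref{GR}) we have
\begin{equation}
\frac1{y_1y_2}=-\frac1t\Big(\frac1{y_1+i0}+\frac1{y_2+i0}\Big),
\end{equation}
so inside the loop $\mathcal M^{GR}$ counts at most as $q^{-1}$. The product of the two $\mathcal M^{GR}$ gives the result of general relativity. The subtraction of the iterated one-graviton potential is also unchanged, by (\ref{res}). The cross terms $\Delta\,\mathcal M^{GR}$ are $O(|q|^3)$, and the term with two factors of $\Delta$ is smaller. The Fourier transform of a term of degree three in $\vec q$ falls as $r^{-6}$. Therefore
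\begin{equation}\label{final}
U_\theta=U_{GR}+O(r^{-6}),
\end{equation}
which is (ii).

The exponent cannot be improved. Take Einstein gravity and multiply the mass term of one scalar by $1+2\vartheta R_{\mu\nu\alpha\beta}R^{\mu\nu\alpha\beta}$, where $\vartheta$ is the constant number $\theta_{\mu\nu}\theta^{\mu\nu}$ formed with the flat metric. This theory satisfies (A)-(D). Outside a mass $M$ one has $R_{\mu\nu\alpha\beta}R^{\mu\nu\alpha\beta}=48G^2M^2/r^6$, so for a slow test particle the leading correction is
\begin{equation}
U_\theta-U_{GR}=48\,\vartheta\,\frac{G^2M^2m}{r^6}.
\end{equation}

\section*{\large 7.\quad Conclusion}
In linearized NC gravity the two-body potential is (\ref{U}), which contains the earlier potentials (\ref{JP}) and (\ref{KLM}) as limits. In a nonlinear theory satisfying (A)-(D) none of these deformations can occur. All tree amplitudes are Lorentz invariant in a suitable basis, and through two-graviton exchange the potential can first depart from general relativity at order $r^{-6}$.

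Bounds on $\theta$ based on (\ref{JP}) or (\ref{KLM}) therefore apply only to theories that give up one of these assumptions. Examples are theories with further fields, such as a dynamical $\theta^{\mu\nu}$, with a smaller gauge group [18], or with twisted diffeomorphisms [26], which are not gauge symmetries in the sense of (B) [27]. We have not treated such theories, nor loop effects other than the two-graviton cut.

\section*{\large References}
\noindent
{[1]} N. Seiberg, E. Witten, JHEP \textbf{09} (1999) 032.\\
{[2]} H. S. Snyder, Phys. Rev. \textbf{71} (1947) 38.\\
{[3]} S. Doplicher, K. Fredenhagen, J. E. Roberts, Commun. Math. Phys. \textbf{172} (1995) 187.\\
{[4]} R. J. Szabo, Phys. Rept. \textbf{378} (2003) 207.\\
{[5]} J. M. Romero, J. A. Santiago, J. D. Vergara, Phys. Lett. \textbf{A310} (2003) 9.\\
{[6]} B. Mirza, M. Dehghani, Commun. Theor. Phys. \textbf{42} (2004) 183.\\
{[7]} A. Jahan, A. Parvishi, arXiv:1209.3560.\\
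{[8]} A. Kobakhidze, Phys. Rev. \textbf{D79} (2009) 047701.\\
{[9]} A. Kobakhidze, C. Lagger, A. Manning, arXiv:1607.03776.\\
{[10]} L. Jenks, K. Yagi, S. Alexander, arXiv:2007.09714.\\
{[11]} J. Wu, M. Sun, J. Li, arXiv:2607.04238.\\
{[12]} V. A. Kosteleck\'y, Phys. Rev. \textbf{D69} (2004) 105009.\\
{[13]} R. M. Wald, Phys. Rev. \textbf{D33} (1986) 3613.\\
{[14]} G. Barnich, F. Brandt, M. Henneaux, arXiv:hep-th/9505173.\\
{[15]} M. P. Hertzberg, J. A. Litterer, M. Sandora, arXiv:2005.01744.\\
{[16]} E. Pajer, D. Stefanyszyn, J. Supe\l, JHEP \textbf{12} (2020) 198; erratum JHEP \textbf{04} (2022) 023.\\
{[17]} A. Herderschee, J. Maldacena, arXiv:2312.15111.\\
{[18]} F. T. Brandt, M. R. Elias-Filho, arXiv:hep-th/0609106.\\
{[19]} S. Weinberg, Phys. Rev. \textbf{135} (1964) B1049.\\
{[20]} F. Cachazo, A. Strominger, arXiv:1404.4091.\\
{[21]} A. A. Rosly, K. G. Selivanov, Phys. Lett. \textbf{B399} (1997) 135.\\
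{[22]} N. E. J. Bjerrum-Bohr, J. F. Donoghue, P. Vanhove, JHEP \textbf{02} (2014) 111.\\
{[23]} A. Brandhuber, G. Travaglini, JHEP \textbf{01} (2020) 010.\\
{[24]} W. T. Emond, N. Moynihan, JHEP \textbf{12} (2019) 019.\\
{[25]} K. Haddad, A. Helset, JHEP \textbf{12} (2020) 024.\\
{[26]} P. Aschieri, C. Blohmann, M. Dimitrijevi\'c, F. Meyer, P. Schupp, J. Wess, Class. Quant. Grav. \textbf{22} (2005) 3511.\\
{[27]} L. \'Alvarez-Gaum\'e, F. Meyer, M. A. V\'azquez-Mozo, Nucl. Phys. \textbf{B753} (2006) 92.

\end{document}
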